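\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}
\newtheorem{predl}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\mL}{\mathcal L}
\newcommand{\mS}{\mathcal S}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mT}{\mathcal T}
\newcommand{\mK}{\mathcal K}
\newcommand{\mD}{\mathcal D}
\newcommand{\mO}{\mathcal O}
\newcommand{\mU}{\mathcal U}
\newcommand{\mI}{\mathcal I}
\newcommand{\mC}{\mathbb C}
\newcommand{\bU}{\mathbb U}
\newcommand{\bL}{\mathbb L}
\newcommand{\br}{\mathbf r}
\newcommand{\bR}{\mathbf R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
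\newcommand{\sm}{\mathsf m}
\newcommand{\ti}{\tilde}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\vr}{\varrho}

\begin{document}

\begin{center}
{\Large\bf Classical and quantum integrability\\[2mm]
of the models of interacting tops\\[2mm]
associated with the ${\rm BC}_n$ root system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Domanevsky and Zotov attached a Lax pair for interacting ${\rm gl}_N$ tops to each
solution of the ${\rm BC}_n$ associative Yang--Baxter equations. We find the dynamical
$r$-matrix structure of all these models and show that, for $n\geq2$, it is equivalent
to the four-term relation for the boundary $K$-matrix. We then prove Liouville
integrability on every symplectic leaf, for arbitrary coadjoint orbits and
$K$-matrices, whenever the single top built from the same $R$-matrix is integrable.
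This covers the elliptic models for all $n,N$ and the XXZ model. Finally, we construct
commuting quantum Hamiltonians with spins in arbitrary representations. The quadratic
one is the symmetrized classical Hamiltonian plus $\frac{\hbar^2}{2}\sum_i\wp(2q_i)$.
\end{abstract}

\tableofcontents

\subsection*{\underline{Main notation:}}
{\small
AYBE -- associative Yang--Baxter equation (\ref{aybe});

$n$ -- number of particles; $N$ -- size of the $K$-matrix;

$i,j=1,\dots,n$ and $\al,\be,\ga=1,\dots,2n$ -- block indices, with $\bar i=i+n$, $\bar{\bar i}=i$;

$q_{ij}=q_i-q_j$, $q^+_{ij}=q_i+q_j$;

$\fg={\rm Mat}_{2n}\otimes{\rm Mat}_N$; $E_{\al\be}$ -- matrix units in ${\rm Mat}_{2n}$;

$e^\al=E_{\al\al}\otimes1_N$, $h^i=e^i-e^{\bar i}$, $d^i=e^i+e^{\bar i}$;

$P$, $\mathbb P$ -- permutation operators in ${\rm Mat}_N^{\otimes2}$ and $\fg^{\otimes2}$;

$\Theta$ -- the involution (\ref{spin}); $\fk$ -- its centralizer in $\fg$.
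}

\section{Introduction}

\paragraph{Models of type $A$.}
A solution of the AYBE \cite{Pol} defines an Euler--Arnold top on ${\rm gl}_N$
\cite{LOZ}. It also defines a model of $n$ such tops carried by interacting particles.
The Lax pair and the dynamical $r$-matrix of that model were found in \cite{GSZ,SZ}.
For spins in the fundamental representation, commuting quantum Hamiltonians were
constructed in \cite{ChM} from $R$-matrix Dunkl operators, and a ${\rm BC}_n$ version
was announced there.

\paragraph{Models of type ${\rm BC}_n$.}
The ${\rm BC}_n$ AYBEs \cite{MMZ,MMZ2} involve a boundary $K$-matrix in addition to the
$R$-matrix. From these data Domanevsky and Zotov \cite{DZ} built a $2nN\times2nN$ Lax
pair and a Hamiltonian for a system with two ${\rm GL}_{nN}$ coadjoint orbits. It
reduces to interacting tops and to the spin and spinless Calogero--Inozemtsev models.
In \cite{DZ} integrability means the existence of the Lax pair. The involutivity of
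the integrals, their number, and the higher quantum Hamiltonians were left open.

Two later papers are the closest to this one. In \cite{DZ2} the $r$-matrix structure
and involutivity are proved in the elliptic case with $N=1$. Completeness of the
integrals is stated there, also for $N=1$, with an indication of the method for
regular orbits; the full proof is deferred. In \cite{MMZ3} a quantum Lax pair and
boundary Knizhnik--Zamolodchikov equations are obtained for spins in the fundamental
representation.

\paragraph{Purpose of the paper.}
We address the three open questions for arbitrary $n$ and $N$, working directly from
the Yang--Baxter identities.

Theorem \ref{th1} gives the $r$-matrix structure for every solution of the
${\rm BC}_n$ AYBEs, together with a converse.

Theorem \ref{th2} reduces Liouville integrability to that of a single top. The orbits
may be degenerate or nilpotent. The $K$-matrix is arbitrary, so the Lax matrix may
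have irregular singularities, as it does in the XXZ model. The condition on the top
is verified in the elliptic case for all $N$, and for all nontrivial tops with $N=2$.

Theorem \ref{th3} quantizes all spectral invariants, for every solution and in every
representation. It yields, in particular, integrable quantum tops of arbitrary spin.

Several of the tools are borrowed. Dynamical $r$-matrices were folded by an involution
in \cite{Li,St}. Grading the invariants by powers of the momenta is suggested in
\cite{DZ2}. Our isotropy argument combines a residue formula of Krichever--Phong type
\cite{Kr} with a reduction to triangular matrices, as in \cite{Gi}. The quantization
adapts the critical-level method of \cite{FFR}; see \cite{ER} and \cite{VY} for its
elliptic and cyclotomic versions.

\paragraph{Outline of the paper.}
Section \ref{sec2} fixes the assumptions and recalls the model. Sections \ref{sec3},
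\ref{sec4} and \ref{sec5} state the three theorems and describe special cases. The
theorems are proved in Appendices A, B and C.

\section{$R$-matrices, $K$-matrices and the model}\label{sec2}

\subsection{Associative Yang--Baxter equations}
We work under the assumptions of \cite[Theorems 1 and 2]{DZ}. All matrices are
meromorphic. The properties used below are the following.

\underline{AYBE, skew-symmetry and Fourier symmetry:}
\begin{gather}
R^z_{12}(q_{12})R^w_{23}(q_{23})=R^w_{13}(q_{13})R^{z-w}_{12}(q_{12})
+R^{w-z}_{23}(q_{23})R^z_{13}(q_{13}),\label{aybe}\\
R^z_{12}(q)=-R^{-z}_{21}(-q),\qquad R^z_{12}(q)P_{12}=R^q_{12}(z).\label{skew}
\end{gather}

\underline{Involution.} There is a matrix $J$ with $J^2=1_N$ such that
$\ti R^z_{12}(q)=J_2R^z_{12}(q)J_2$ equals $\ti R^z_{21}(q)$. Equivalently,
\begin{equation}\label{inv}
J_1J_2R^z_{12}(q)J_1J_2=-R^{-z}_{12}(-q).
\end{equation}

\underline{Local expansions:}
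\begin{equation}\label{exp}
R^z_{12}(q)=\frac1z+r_{12}(q)+z\,m_{12}(q)+O(z^2),\qquad
r_{12}(q)=\frac{P_{12}}q+r^{(0)}_{12}+O(q).
\end{equation}
Here $m_{12}$ is regular at zero, and $r^{(0)}P=r^{(0)}$ by (\ref{skew}). We put
$\ti r_{12}=J_2r_{12}J_2$.

\underline{Four-term relation:}
\begin{equation}\label{four}
R^{w+z}_{12}(q_{12})\ti K^w_2(q_2)=\ti K^w_1(q_1)R^{z-w}_{12}(q_{12})
+\ti R^{w-z}_{12}(q^+_{12})\ti K^z_1(q_1)+\ti K^{-z}_2(q_2)\ti R^{w+z}_{12}(q^+_{12}).
\end{equation}

\underline{Normalization and unitarity of the $K$-matrix:}
\begin{equation}\label{Kexp}
\ti K^z(q)=\frac{\varsigma}{z}1_N+\ti K^{(0)}(q)+O(z),\qquad
\ti K^z(q)\ti K^{-z}(q)=\big(u_N(q)-w_N(z)\big)1_N.
\end{equation}
We put $\ti Y(q)=\p_q\ti K^{(0)}(q)$.

\underline{Partial traces.} For $a=1,2$,
\begin{equation}\label{ptr}
\tr_a r_{12}(z)=E_1(z)1_N,\qquad \tr_a m_{12}(z)=\frac{\sm(z)}N1_N,\qquad
\sm=\frac{E_1^2-\wp}2.
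\end{equation}
These formulae define an odd function $E_1$ and an even function $\wp$. In the elliptic
case they are the Eisenstein and Weierstrass functions.

\subsection{Lax matrix and Hamiltonian}
The dynamical variables are $p_i,q_i$ with $\{p_i,q_j\}=\delta_{ij}$, and two matrices
$\mA,\mB\in{\rm Mat}_{nN}$ with $N\times N$ blocks $\mA^{ij},\mB^{ij}$. Writing $J$
also for $1_n\otimes J$, set
\begin{equation}\label{spin}
\Theta=\begin{pmatrix}0&J\\J&0\end{pmatrix},\qquad
\mS=\begin{pmatrix}\mA&\mB J\\J\mB&J\mA J\end{pmatrix}\in\fk,\qquad
f_X=\frac12\tr(X\mS).
\end{equation}
The spin brackets are $\{f_X,f_Y\}=f_{[X,Y]}$ for $X,Y\in\fk$. Thus
$\mT^\pm=(\mA\pm\mB)/2$ carry two commuting Lie--Poisson structures of ${\rm gl}_{nN}$.
The functions $\chi_i=f_{d^i}=\tr\mA^{ii}$ generate conjugation by the torus
$\mD=\{\sum_i t_id^i:\ t_i\in\mC^*\}$, and the model is considered on the constraint
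surface
\begin{equation}\label{con}
\chi_1=\dots=\chi_n=c.
\end{equation}

For $x\in\mC^{2n}$ introduce the type $A$ dynamical $r$-matrix of \cite{GSZ}:
\begin{equation}\label{rA}
\br_{12}(z)=\sum_\al E_{\al\al}\otimes E_{\al\al}\;r_{12}(z)
+\sum_{\al\neq\be}E_{\al\be}\otimes E_{\be\al}\;R_{12}^{x_\al-x_\be}(z)\in\fg\otimes\fg.
\end{equation}
Unless stated otherwise, it is evaluated at $x_i=q_i$, $x_{\bar i}=-q_i$. Derivatives
$\p_\al=\p/\p x_\al$ are taken before this substitution.

By (\ref{skew}) and (\ref{inv}), the Lax matrix of \cite{DZ}, conjugated by
${\rm diag}(1,J)$, is
\begin{gather}
\mL(z)=\sum_ip_ih^i+\tr_2\big(\br_{12}(z)\mS_2\big)+\mK(z),\label{lax}\\
\mK(z)=\sum_i\Big(E_{i\bar i}\otimes\ti K^z(q_i)J-E_{\bar ii}\otimes J\ti K^{-z}(q_i)\Big).
\end{gather}
The Hamiltonian is
\begin{equation}\label{H}
\begin{split}
H={}&\frac12\sum_i\Big(p_i^2-u_N(q_i)+\tr_{12}\big(m_{12}(0)\mA^{ii}_1\mA^{ii}_2\big)
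+\tr\big(\ti Y(q_i)\mB^{ii}\big)\Big)\\
&+\frac12\sum_{i\neq j}\tr_{12}\big(r'_{21}(q_{ij})P_{12}\mA^{ij}_1\mA^{ji}_2\big)
+\frac12\sum_{i,j}\tr_{12}\big(\ti r'_{21}(q^+_{ij})P_{12}\mB^{ij}_1\mB^{ji}_2\big).
\end{split}
\end{equation}
We use one result of \cite[Theorem 2]{DZ}:
\begin{equation}\label{trL2}
\frac1{4N}\tr\mL(z)^2-H\ \in\ {\rm span}\Big\{1,\ \tr\mB,\ \tr(\mA^2+\mB^2),\ \sum_i\chi_i^2\Big\},
\end{equation}
with coefficients depending only on $z$. The second and third functions in the span
are Casimirs.

\section{Classical $r$-matrix structure}\label{sec3}
Define
\begin{gather}
\vr^\pm_{12}(z,w)=\br_{12}(z-w)\pm\Theta_2\,\br_{12}(z+w)\,\Theta_2,\\
C^i_{12}(z,w)=(\p_i+\p_{\bar i})\br_{12}(z-w)-\Theta_2\,(\p_i+\p_{\bar i})\br_{12}(z+w)\,\Theta_2.
\end{gather}
Then $\vr^+_{21}(w,z)=-\vr^-_{12}(z,w)$. Also $\sum_iC^i=0$, because $\br$ depends only
on the differences of the $x_\al$.

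\begin{theor}\label{th1}
Let $R$ satisfy (\ref{aybe})--(\ref{exp}), and let $\ti K$ be any meromorphic matrix
function. If $\ti K$ satisfies the four-term relation (\ref{four}), then
\begin{equation}\label{rmat}
\{\mL_1(z),\mL_2(w)\}=[\mL_1(z),\vr^-_{12}(z,w)]+[\mL_2(w),\vr^+_{12}(z,w)]
-\sum_i\chi_i\,C^i_{12}(z,w).
\end{equation}
Conversely, if $n\geq2$ and (\ref{rmat}) holds identically, then $\ti K$ satisfies
(\ref{four}).
\end{theor}

The proof is in Appendix A. It uses neither unitarity nor (\ref{ptr}). For the elliptic
model with $N=1$, (\ref{rmat}) is the relation of \cite[Theorem 4.1]{DZ2}.

\begin{corollary}\label{cor1}
The spectral invariants $I_k(z)=\tr\mL(z)^k$ are $\mD$-invariant. On the surface
(\ref{con}) they are in involution, and each of them generates a Lax equation:
\[
\tfrac1k\{I_k(w),\mL(z)\}=[\mL(z),\mathcal M_k(z,w)],\qquad
\mathcal M_k(z,w)=-\tr_2\big(\vr^-_{12}(z,w)\mL_2(w)^{k-1}\big).
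\]
\end{corollary}
\begin{proof}
The torus $\mD$ acts on $\mL$ by conjugation. On (\ref{con}) the last term of
(\ref{rmat}) vanishes. Multiplying by $\mL_2(w)^{k-1}$ and taking $\tr_2$ gives the Lax
equation, and involutivity follows from it.
\end{proof}

\section{Liouville integrability}\label{sec4}

\paragraph{Symplectic leaves.}
Fix any coadjoint orbits $\mO_\pm\ni\mT^\pm$ of ${\rm GL}_{nN}$. Let $Z$ be a connected
component of the set of points that satisfy (\ref{con}) and have a given stabilizer
in $\mD$. This set lies in the fixed manifold of the stabilizer, which is symplectic,
and the quotient torus acts on it freely. Hence $Z$ is smooth, and the kernel of the
symplectic form on $Z$ consists of the tangents to $\mD$-orbits. We call the local
quotient $Z/\mD$ a symplectic leaf. These leaves exhaust the reduced phase space.

An involutive family of functions is \emph{complete} on a symplectic manifold if, at a
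generic point, its differentials span a space of half the dimension of the manifold.

\paragraph{Reduction to a single top.}
The top associated with $R$ has the Lax matrix
\[
L^{\rm top}(S,z)=\tr_2\big(r_{12}(z)S_2\big),\qquad S\in{\rm Mat}_N.
\]
Its spectral invariants are in involution, since $r$ satisfies the classical
Yang--Baxter equation. Consider the following condition, which involves neither $n$
nor $\ti K$:
\begin{itemize}
\item[(T)] the functions $\tr L^{\rm top}(S,z)^k$ are complete on every coadjoint orbit
of ${\rm GL}_N$.
\end{itemize}

\begin{theor}\label{th2}
Let $R$ satisfy (T). Then, for every $n$, every $K$-matrix satisfying
(\ref{four})--(\ref{Kexp}) and all orbits $\mO_\pm$, the invariants $I_k(z)$ are
complete on every symplectic leaf. In particular, the Hamiltonian (\ref{H}) is
Liouville integrable on every leaf.
\end{theor}

\begin{predl}\label{prT}
Condition (T) holds in each of the following cases:
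\begin{itemize}
\item[(i)] $R$ is the elliptic Baxter--Belavin matrix and $N$ is arbitrary;
\item[(ii)] $N=1$;
\item[(iii)] $N=2$ and $\tr L^{\rm top}(S,z)^2$ is not a Casimir for some $z$.
\end{itemize}
\end{predl}

Both statements are proved in Appendix B.

\paragraph{Special cases.}
On a leaf where $\mD/\mC^*$ acts with finite stabilizers, the number of independent
integrals is
\begin{equation}
1+\tfrac12\big(\dim\mO_++\dim\mO_-\big).
\end{equation}
This equals $n^2N^2-nN+1$ for two regular orbits and $1+nN(nN-1)/2$ for the one-orbit
model with a regular orbit. For the rank-one model of $n$ interacting tops it equals
$nN$. Case (ii) proves the counts stated in \cite[Section 6.1]{DZ2}.

For the XXZ $R$-matrix of \cite[Section 6.3]{DZ} and $S=\sum_{a=1}^3s_a\sigma_a$,
\[
\tr L^{\rm top}(S,z)^2=\frac{2\pi^2}{\sin^2\pi z}(s_1^2+s_2^2+s_3^2)-2\pi^2s_3^2.
\]
So (iii) applies, and the XXZ model is integrable for all four boundary couplings.

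Some condition on $R$ is necessary. Take Yang's matrix $R^z(q)=1/z+P/q$ with $N>1$ and
$\ti K=0$. Then all $I_k$ commute with the entries of $\sum_i\mA^{ii}$. In general these
entries do not commute with each other, so the $I_k$ cannot be complete.

\section{Quantum model}\label{sec5}

\subsection{Commuting Hamiltonians}
Let $\mU$ be the algebra generated by meromorphic functions of $q$, the momenta
$\hat p_i=\hbar\p_{q_i}$, and the spin operators $\hat f_X$, $X\in\fk$, with
$[\hat f_X,\hat f_Y]=\hbar\hat f_{[X,Y]}$. Define $\hat\mL(z)$ by (\ref{lax}), and let
\[
\mI=\sum_i\mU\,(\hat\chi_i-c).
\]
For a representation $W$ of $\fk\cong{\rm gl}_{nN}\oplus{\rm gl}_{nN}$, let
$W_c\subset W$ be the subspace on which all $\hat\chi_i$ equal $c$. The left ideal
$\mI$ annihilates $W_c$-valued functions of $q$.

Let $\hat H_{\rm sym}$ be (\ref{H}) with all variables replaced by operators in the
written order. By (\ref{skew}) and the symmetry of $\ti R$, this order is the
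symmetrized one.

\begin{theor}\label{th3}
For any $R$ and $\ti K$ as in Section \ref{sec2}, there are operators
$\hat I_k(z)\in\mU$, $k\geq1$, meromorphic in $z$ and polynomial in $\hbar$, with the
following properties.

1. $\hat I_k(z)=\tr\hat\mL(z)^k+O(\hbar)$.

2. Both $(\hat\chi_i-c)\hat I_k(z)$ and $[\hat I_k(z),\hat I_l(w)]$ belong to $\mI$.
Thus, for every $W$, the $\hat I_k(z)$ act on $W_c$-valued functions as commuting
differential operators.

3. Modulo $\mI$, constants and Casimir elements, $\hat I_2(z)/4N$ equals
\begin{equation}\label{Hq}
\hat H=\hat H_{\rm sym}+\frac{\hbar^2}2\sum_{i=1}^n\wp(2q_i).
\end{equation}
\end{theor}

The proof is in Appendix C. Under condition (T), Theorem \ref{th2} shows that the
classical limits of these operators form a complete family.

\subsection{Interacting tops of arbitrary spin}
Take $\hat\mB=\hat\mA$ with $\hat\mA^{ij}_{ab}=\hbar\,\xi^j_b\,\p/\p\xi^i_a$, acting on
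polynomials in the variables $\xi^i_a$. For $c=\hbar\ell$ we have
$W_c=({\rm Sym}^\ell\mC^N)^{\otimes n}$. Put $\hat S^i=\hat\mA^{ii}$, and let colons
denote the ordering with all derivatives on the right.

\begin{corollary}
For every integer $\ell\geq1$, the operator
\begin{equation}\label{Hl}
\begin{split}
&\frac12\sum_i\Big(\hat p_i^2-u_N(q_i)+\tr\big(\ti Y(q_i)\hat S^i\big)
+\tr_{12}\big(m_{12}(0)\hat S^i_1\hat S^i_2\big)\Big)\\
&+\frac12\sum_i\Big({:}\tr_{12}\big(\ti r'_{12}(2q_i)\hat S^i_1\hat S^i_2\big){:}
-\hbar^2(\ell-1)\wp(2q_i)\Big)\\
&+\sum_{i<j}\Big(\tr_{12}\big((r'_{12}(q_{ij})+\ti r'_{12}(q^+_{ij}))\hat S^i_1\hat S^j_2\big)
-\hbar^2\ell\big(\wp(q_{ij})+\wp(q^+_{ij})\big)\Big)
\end{split}
\end{equation}
commutes with all $\hat I_k(z)$ on $({\rm Sym}^\ell\mC^N)^{\otimes n}$-valued functions.
\end{corollary}
\begin{proof}
For all $i,j$ we have
$P_{12}\hat\mA^{ij}_1\hat\mA^{ji}_2={:}\hat S^j_1\hat S^i_2{:}+\hbar\hat S^j_1$.
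Insert this into the second line of (\ref{H}). By (\ref{ptr}), the last summand
contributes $\hbar^2\ell E_1'$ to each trace. Since $E_1'+\wp$ is constant by
(\ref{E1}) below, (\ref{Hq}) equals (\ref{Hl}) up to a constant.
\end{proof}

For $\ell=1$ the second line of (\ref{Hl}) vanishes: the correction in (\ref{Hq})
cancels the self-interaction. Up to a constant, the operator becomes
\[
\frac12\sum_i\Big(\hat p_i^2-u_N(q_i)+\hbar\ti Y_i(q_i)\Big)
+\hbar^2\sum_{i<j}\Big(r'_{ij}(q_{ij})+\ti r'_{ij}(q^+_{ij})-\wp(q_{ij})-\wp(q^+_{ij})\Big).
\]
This is the Hamiltonian entering the quantum Lax pair of \cite{MMZ3}, with the pair
coupling equal to our $\hbar$. It differs in its self-interaction and scalar pair terms
from the operator obtained by direct substitution in \cite[Section 7]{DZ}, about which
we make no claim.

\section{Conclusion}
Every solution of the ${\rm BC}_n$ AYBEs considered in \cite{DZ} gives a model with an
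$r$-matrix structure and a commuting quantization. The model is Liouville integrable on
all leaves as soon as the single top is. This includes the elliptic generalized model,
the two-spin and one-spin Calogero--Inozemtsev systems, and the XYZ and XXZ tops.

We have not verified (T) for trigonometric or rational $R$-matrices with $N>2$. We also
do not treat the long-range spin chains. Freezing requires a pair coupling independent
of $\hbar$ at fixed spin, whereas in (\ref{Hl}) the coupling is fixed by $\hbar$ and
$\ell$.

\appendix
\section{Proof of Theorem \ref{th1}}

\textbf{1. The equation of type $A$.}
In this step $x\in\mC^{2n}$ is generic, and $\br_{ab}=\br_{ab}(z_a-z_b)=-\br_{ba}$. We
recall why the dynamical Yang--Baxter equation holds, cf.\ \cite{SZ}:
\begin{equation}\label{cdybe}
[\br_{12},\br_{13}]+[\br_{12},\br_{23}]+[\br_{13},\br_{23}]
+\sum_\al\big(e^\al_1\p_\al\br_{23}-e^\al_2\p_\al\br_{13}+e^\al_3\p_\al\br_{12}\big)=0.
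\end{equation}
The expression $A_{123}=\br_{13}\br_{12}+\br_{21}\br_{23}+\br_{32}\br_{31}$ is cyclically
symmetric, and the three commutators in (\ref{cdybe}) sum to $A_{213}-A_{123}$. It is a
combination of the tensors $E_{\al\ga}\otimes E_{\ga\be}\otimes E_{\be\al}$ with
coefficients
\[
R^u_{13}R^v_{12}-R^{u+v}_{12}R^u_{23}+R^{-v}_{23}R^{u+v}_{13},\qquad
u=x_\al-x_\be,\quad v=x_\be-x_\ga,
\]
where $R^0$ is read as $r$.

For distinct $\al,\be,\ga$ the coefficient vanishes by (\ref{aybe}). For
$\al=\be\neq\ga$ it equals $\p_vR^v_{12}$, by the constant term of (\ref{aybe}) at $u=0$.
For $\al=\be=\ga$ the terms of degree zero in $(u,v)$ give
\begin{equation}\label{rrm}
r_{13}r_{12}+r_{21}r_{23}+r_{32}r_{31}=m_{12}+m_{23}+m_{13}.
\end{equation}
This is symmetric in $1,2,3$ and cancels in $A_{213}-A_{123}$. The terms of
$A_{213}-A_{123}$ that are diagonal in the third factor only are
\[
\sum_{\al\neq\ga}E_{\al\ga}\otimes E_{\ga\al}\otimes(E_{\ga\ga}-E_{\al\al})\,
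\p_vR^v_{12}\big|_{v=x_\al-x_\ga}=-\sum_\al e^\al_3\p_\al\br_{12}.
\]
Cyclic symmetry gives (\ref{cdybe}).

\medskip\noindent\textbf{2. Folding.}
Now put $x=(q,-q)$. Let $s_a$ denote conjugation by $\Theta_a$ combined with
$z_a\to-z_a$. By (\ref{inv}),
\[
s_1s_2\br_{12}=-\br_{12},\qquad s_1s_2\,\p_\al\br_{12}=\p_{\bar\al}\br_{12}.
\]
Hence $\vr^\pm_{12}=(1\pm s_2)\br_{12}=(1\mp s_1)\br_{12}$.

Apply $(1-s_2)(1+s_3)$ to (\ref{cdybe}). Since $s_2\vr^+_{23}=-\vr^+_{23}$ and
$s_3\vr^+_{23}=\vr^+_{23}$, the three commutators become $[\vr^-_{12},\vr^+_{13}]$,
$[\vr^+_{12},\vr^+_{23}]$ and $[\vr^+_{13},\vr^+_{23}]$. In the derivative terms we use
$\p_i-\p_{\bar i}=\p_{q_i}$ and $\Theta e^\al\Theta=e^{\bar\al}$. The result is
\begin{equation}\label{fold}
[\vr^+_{13},\vr^+_{23}]+\sum_i\big(h^i_1\p_{q_i}\vr^+_{23}-h^i_2\p_{q_i}\vr^+_{13}\big)
=[\vr^+_{13},\vr^-_{12}]+[\vr^+_{23},\vr^+_{12}]-\sum_iC^i_{12}d^i_3.
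\end{equation}

The spin part of $\mL_1(z)$ is $\frac12\tr_3(\vr^+_{13}(z,0)\mS_3)$, and
$\vr^+_{13}(z,0)\in\fg\otimes\fk$. Put $z_3=0$ in (\ref{fold}) and apply
$\frac12\tr_3(\,\cdot\,\mS_3)$. This gives the part of (\ref{rmat}) that is linear in
$\mS$. The part linear in $p$ is $[h^i_1,\vr^-_{12}]+[h^i_2,\vr^+_{12}]=0$, which follows
from $[e^\al_1+e^\al_2,\br_{12}]=0$. Therefore (\ref{rmat}) is equivalent to its
remaining part:
\begin{equation}\label{Keq}
\sum_i\big(h^i_1\p_{q_i}\mK_2(w)-h^i_2\p_{q_i}\mK_1(z)\big)
=[\mK_1(z),\vr^-_{12}]+[\mK_2(w),\vr^+_{12}].
\end{equation}

\medskip\noindent\textbf{3. The boundary equation.}
Take a second set of positions $y=(q',-q')$ and put
\begin{gather*}
\bR=\sum_{\al,\be}E_{\al\be}\otimes E_{\be\al}\,R_{12}^{x_\al-y_\be}(z-w),\qquad
\bR^\pm=(1\pm s_2)\bR,\\
\Delta=\mK_1(z|q)\bR^--\bR^-\mK_1(z|q')+\mK_2(w|q')\bR^+-\bR^+\mK_2(w|q).
\end{gather*}
Only the tensors $E_{\al\be}\otimes E_{\be\bar\al}$ and $E_{\al\be}\otimes E_{\bar\be\al}$
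occur in $\Delta$. The expression $\Delta$ changes sign under $s_1$, under $s_2$, and
under the exchange $(1,z,q)\leftrightarrow(2,w,q')$. These symmetries reduce each
coefficient to that of some $E_{ij}\otimes E_{j\bar i}$. Writing $a=q_i$ and $b=q'_j$, the
latter is
\begin{multline*}
\ti K^z_1(a)J_1R_{12}^{-a-b}(z-w)-\ti R_{12}^{a+b}(z+w)J_1\ti K^{-z}_1(b)\\
+\ti K^w_2(b)J_2\ti R_{12}^{a-b}(z+w)-R_{12}^{a-b}(z-w)\ti K^w_2(a)J_2.
\end{multline*}
Multiply it on the right by $J_2P_{12}$ and use (\ref{skew}), (\ref{inv}). We obtain
\begin{multline}\label{comp}
-\ti K^z_1(a)\ti R_{12}^{w-z}(a+b)-\ti R_{12}^{w+z}(a+b)\ti K^{-z}_2(b)\\
+\ti K^w_2(b)R_{12}^{w+z}(a-b)-R_{12}^{z-w}(a-b)\ti K^w_1(a).
\end{multline}
The vanishing of (\ref{comp}) is exactly (\ref{four}) after the changes
$1\leftrightarrow2$, $q_1\leftrightarrow q_2$, $z\to-z$. So (\ref{four}) implies
$\Delta=0$.

Let $q'_i=q_i-\epsilon$. By (\ref{exp}),
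\[
\bR^+=\frac1\epsilon\sum_ih^i_1d^i_2+\vr^+_{12}+O(\epsilon),\qquad
\bR^-=\frac1\epsilon\sum_id^i_1h^i_2+\vr^-_{12}+O(\epsilon).
\]
The matrix $d^i$ commutes with $\mK$, and $d^i\mK$ depends only on $q_i$. Hence the limit
of $\Delta=0$ as $\epsilon\to0$ is (\ref{Keq}).

Conversely, for $i\neq j$ the coefficient of $E_{ij}\otimes E_{j\bar i}$ in (\ref{Keq})
contains no derivatives. It states that (\ref{comp}) vanishes at $a=q_i$, $b=q_j$, which
is (\ref{four}). \qed

\section{Proofs of Theorem \ref{th2} and Proposition \ref{prT}}

Below, $Y$ is a complex ball and $\delta$ is the exterior differential on $Y$.
\emph{Shrinking} $Y$ means passing to some smaller ball inside it.

Let $S$ be a holomorphic matrix function on $Y$ with constant characteristic
polynomial. Only finitely many conjugacy classes have this polynomial, so after
shrinking we can write $S=gS_0g^{-1}$ with $S_0$ constant. The form
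\[
\Omega(S)=\delta\tr(S\,\delta g\,g^{-1})
\]
is minus the pull-back of the Kirillov form of the orbit.

We use the following known fact \cite[Theorem 3.3.7 and Proposition 1.3.30]{CG}. The
upper triangular matrices with a fixed diagonal in a conjugacy class form an isotropic
subvariety of that class, and all its subvarieties are isotropic too.

\begin{lemma}\label{lem1}
If $\Psi$ is holomorphic and $\Psi^{-1}S\Psi$ is upper triangular, then
$\delta\tr(S\,\delta\Psi\,\Psi^{-1})=\Omega(S)$.
\end{lemma}
\begin{proof}
Substituting $g=\Psi g'$ gives
$\Omega(S)=\delta\tr(S\,\delta\Psi\,\Psi^{-1})+\Omega(\Psi^{-1}S\Psi)$. The diagonal of
$\Psi^{-1}S\Psi$ is constant, so the last term vanishes.
\end{proof}

\begin{lemma}\label{lem2}
Let $\Gamma$ be a compact Riemann surface. Let $\Phi(\zeta,y)$ be a meromorphic matrix
on $\Gamma\times Y$, with poles over finitely many points of $\Gamma$, whose
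characteristic polynomial does not depend on $y$. After shrinking $Y$, there are a
finite branched cover $\ti\Gamma\to\Gamma$ and a holomorphic family of $\Phi$-invariant
complete flags on $\ti\Gamma\times Y$.

Let $\Psi$ be a local frame adapted to the flag, and let $\varpi(\zeta)$ be the average
of $\delta\tr(\Phi\,\delta\Psi\,\Psi^{-1})$ over the sheets. Then $\varpi$ is meromorphic
on $\Gamma$ and is regular wherever $\Phi$ is. At a simple pole of $\Phi$ with residue
$S$, it has at most a simple pole, with residue $\Omega(S)$.
\end{lemma}
\begin{proof}
Choose $\ti\Gamma$ so that the eigenvalues $\lambda_k(\zeta)$ are meromorphic on it. Then
$\Phi$ can be triangularized over the field of meromorphic functions on
$\ti\Gamma\times Y$. This gives a meromorphic map to the flag variety. Its
indeterminacy locus has codimension at least two. Since $\ti\Gamma$ is compact, this
locus projects to a proper analytic subset of $Y$, which we remove by shrinking.

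A change $\Psi\to\Psi b$ with $b$ upper triangular adds the closed form
$\sum_k\lambda_k\,\delta\log b_{kk}$ to $\tr(\Phi\,\delta\Psi\,\Psi^{-1})$. So $\varpi$ is
well defined. It is bounded near branch points at which $\Phi$ is regular. At a simple
pole $\zeta_0$, apply Lemma \ref{lem1} on each sheet to the value of
$(\zeta-\zeta_0)\Phi$ at $\zeta_0$.
\end{proof}

\begin{lemma}\label{lem3}
Let $h=\sum_\al\lambda_\al e^\al$ be constant, with distinct $\lambda_\al$. If the
characteristic polynomial of $h+S(y)/\zeta$ does not depend on $y$, then after
shrinking $\Omega(S)=\sum_\al\Omega(S^{\al\al})$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem2} to $\Phi=h+S/\zeta$ on $\mathbb P^1$, and put $s=1/\zeta$. For
small $s$, let $\Pi_\al$ be the spectral projector of $\Phi$ for the eigenvalues near
$\lambda_\al$. The matrix $g=\sum_\al\Pi_\al e^\al=1+sg_1+O(s^2)$ satisfies
\begin{equation}\label{block}
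g^{-1}(h+sS)g=h+sD(s),\qquad D(s)\ \text{block diagonal},\qquad
D(0)={\rm diag}(S^{\al\al}).
\end{equation}
In particular, each $S^{\al\al}$ has a constant characteristic polynomial.

The flag is preserved by the $\Pi_\al$. Hence, up to the order of the columns, we can
take $\Psi=g\Psi'$, where $\Psi'$ is block diagonal and triangularizes each block of
$D$. Then
\[
\tr(\Phi\,\delta\Psi\,\Psi^{-1})=s\,\delta\tr(hg_1)+\sum_\al\lambda_\al\,\delta\log\det\Psi'_\al
+s\tr(D\,\delta\Psi'\,\Psi'^{-1})+O(s^2).
\]
The first two terms are closed. By Lemma \ref{lem1},
$\varpi=s\sum_\al\Omega(S^{\al\al})+o(s)$. Thus $\varpi$ is rational and vanishes at
infinity. Its only pole is at $\zeta=0$, so $\varpi=\Omega(S)/\zeta$. Comparing the two
expressions proves the lemma.
\end{proof}

\paragraph{Proof of Theorem \ref{th2}.}
Let $\dim Z/\mD=2M$. By Corollary \ref{cor1}, the differentials of the $I_k(z)$ on $Z$
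have rank at most $M$. The rank is maximal on a dense open set, so it suffices to find
one point where it is at least $M$.

\medskip\noindent\textbf{1. The limit of large momenta.}
The substitution $p\to p/\epsilon$ is a biholomorphism of $Z$. Make this substitution
and put $h=\sum_ip_ih^i$. We take $q$ generic and the $2n$ numbers $\pm p_i$ distinct.

By (\ref{exp}) and (\ref{Kexp}), as $\epsilon\to0$,
\[
\epsilon\mL(\epsilon\zeta)\longrightarrow h+\mS'/\zeta,\qquad \mS'=\mS+\varsigma\Theta.
\]
Hence the functions
\begin{equation}\label{F1}
\tr(h+\mS'/\zeta)^k
\end{equation}
are locally uniform limits of rescaled spectral invariants.

Next keep $z$ fixed. By (\ref{block}), the $N$ eigenvalues of $\mL(z)$ near $p_i/\epsilon$
are those of a matrix
\[
p_i/\epsilon+L^{\rm top}(\mA^{ii},z)+O(\epsilon).
\]
Here we used that $\mK$ has no diagonal blocks. The power sums of these eigenvalues,
centred at their mean, are local holomorphic functions of the $I_k(z)$. They converge
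to the traces of powers of the traceless part of $L^{\rm top}(\mA^{ii},z)$. The trace of
this matrix is the constant $cE_1(z)$. Hence the functions
\begin{equation}\label{F2}
\tr L^{\rm top}(\mA^{ii},z)^k
\end{equation}
are also locally uniform limits of functions of the spectral invariants.

If the differentials of the limits are independent at a point, so are those of the
approximating functions for small $\epsilon$. It remains to show that the family
(\ref{F1}), (\ref{F2}) has rank at least $M$ somewhere on $Z$.

\medskip\noindent\textbf{2. Choice of a point.}
The connected group ${\rm GL}_N^n$, acting on $\mA$ and $\mB$ by block diagonal
conjugation, commutes with $\mD$ and preserves the $\chi_i$. Hence it preserves $Z$.

Consider the dense open subset of $Z$ on which the $\pm p_i$ are distinct and the
conjugacy class of each $\mA^{ii}$ has its largest dimension. By (T), after a suitable
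conjugation the invariants of the top have rank equal to half this dimension at each
$\mA^{ii}$. This condition is open on our subset.

In the resulting nonempty open set, choose a point near which the family (\ref{F1}),
(\ref{F2}) has constant rank. Let $Y$ be a small ball in its level manifold through
that point.

\medskip\noindent\textbf{3. The level manifold is isotropic.}
Letting $\zeta\to\infty$ in (\ref{F1}) shows that $p$ is constant on $Y$. The symplectic
form therefore restricts to
\[
\omega|_Y=-\Omega(\mT^+)-\Omega(\mT^-).
\]
In an eigenbasis of $\Theta$ we have
$\mS'={\rm diag}(2\mT^++\varsigma,\,2\mT^--\varsigma)$, so $\Omega(\mS')=-2\omega|_Y$. The
diagonal blocks of $\mS'$ in the original basis are $\mA^{ii}$ and $J\mA^{ii}J$. Lemma
\ref{lem3} gives, after shrinking,
\[
\omega|_Y=-\sum_i\Omega(\mA^{ii}).
\]
The functions (\ref{F2}) are constant on $Y$. So $\mA^{ii}$ maps $Y$ into a regular level
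set of a complete involutive family on its orbit. Such a level set is Lagrangian, and
$\Omega(\mA^{ii})=0$.

Thus $Y$ is isotropic. Since $\omega|_Z$ has rank $2M$, the codimension of $Y$ in $Z$ is
at least $M$. This codimension is the required rank. Finally, on $Z$ the Hamiltonian
$H$ differs from $I_2(z)/4N$ by a constant, by (\ref{trL2}). \qed

\paragraph{Proof of Proposition \ref{prT}.}
(i) Put $\Lambda=\mathbb Z+\tau\mathbb Z$. In the Heisenberg basis $T_a$,
$a\in\mathbb Z_N\times\mathbb Z_N$, the traceless part of the Lax matrix of the top is
\[
\Phi(z)=\sum_{a\neq0}S_aT_a\,e^{2\pi\imath a_2z/N}\phi\Big(z,\frac{a_1+a_2\tau}N\Big),
\]
where $\phi$ is the Kronecker function; see \cite[Section 2.3]{DZ}. A shift of $z$ by an
element of $\Lambda$ conjugates $\Phi$ by a constant matrix $T_b$. Thus $\Phi$ is
meromorphic on $\mC/N\Lambda$ and has $N^2$ simple poles. Each residue is a constant
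conjugate of the traceless part of $S$.

Let $Y$ be a ball in a level manifold of the spectral invariants on an orbit, taken at
a point of maximal rank. By Lemma \ref{lem2} and the residue theorem for $\varpi\,dz$,
we have $N^2\Omega(S)=0$. So $Y$ is isotropic, and the rank is at least half the
dimension of the orbit.

(ii) All orbits are points.

(iii) By (\ref{ptr}) we may take $S$ traceless. Every nontrivial orbit is
two-dimensional and is dense in an irreducible quadric $\det S={\rm const}$. A quadratic
form that is constant on such a quadric is a multiple of $\det S$. Hence
$\tr L^{\rm top}(S,z)^2$ is nonconstant on every nontrivial orbit. \qed

\section{Proof of Theorem \ref{th3}}

We put $\hbar=1$. The general case is recovered by applying the construction to
$\ti K/\hbar$, $\hat\mS/\hbar$ and $c/\hbar$, and multiplying $\hat I_k$ by $\hbar^k$.

\medskip\noindent\textbf{1. Segal--Sugawara vectors.}
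Write $X[l]=Xt^l$. Consider the central extension of $\fg((t))$ with cocycle
$\Res_{t=0}\kappa(X'(t),Y(t))$, where
\[
\kappa(X,Y)=2nN\tr(XY)-\tr X\tr Y,
\]
and the central element is set equal to $1$. Let $\mathcal E$ be the matrix with entries
$\mathcal E_{ab}=e_{ba}[-1]$, where the $e_{ab}$ are the matrix units of $\fg$.

We use the following theorem \cite{FF,CM}. For each $k\geq1$ there is an element
$\Sigma_k\in U(t^{-1}\fg[t^{-1}])$ such that
\begin{equation}\label{SS}
\Sigma_k=\tr\mathcal E^k+\text{terms of lower degree},\qquad
\Sigma_k\,\fg[t]\subset\fg[t]\,U(\widehat\fg).
\end{equation}
One can take $\Sigma_2=\tr\mathcal E^2$. The theorem is usually stated for the left
vacuum module at the critical level $-\kappa$. The form (\ref{SS}) follows by the
anti-isomorphism $X\mapsto-X$.

\medskip\noindent\textbf{2. The extended Lax operator.}
Let $F$ be the field of meromorphic functions of $q$, and fix generic points
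$w_1,w_2$. Let $\mathfrak b$ be the $F$-vector space spanned by $1$, the $\p_{q_i}$, the
$\hat f_X$, and two commuting copies of $\fg\otimes F((t))$ with the above cocycle. The
derivatives act on the coefficients in $F$. This is a Lie--Rinehart algebra.

Let $\bU\supset\mU$ be its enveloping algebra, with $1$ identified with the unit. By the
Poincar\'e--Birkhoff--Witt theorem \cite{Ri}, the ordered monomials in any $F$-basis of
a complement of $F\cdot1$ form a basis of $\bU$, with coefficients written on the left.
Let $\fp\subset\mathfrak b$ be the sum of the two copies of $\fg\otimes F[[t]]$.

Define
\[
\bL_1(z)=\hat\mL_1(z)+\sum_{a=1,2}\vr^+_{13}(z,w_a+t)^{(a)},\qquad
T_i=\hat\chi_i-c+d^{i\,(1)}+d^{i\,(2)}.
\]
The superscript $(a)$ means that the tensor factor $3$, or the matrix $d^i$, is placed in
the $a$-th loop algebra. Expand $\bL(z)$ in a Taylor series at $z=w_a$, and then expand
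each coefficient in $t$. The pole of $\vr^+_{13}(z,\zeta)$ at $\zeta=z$ is
$\mathbb P_{13}/(z-\zeta)$. So the entry $(b,b')$ of the $l$-th coefficient is
\begin{equation}\label{gen}
\frac1{l!}\p_z^l\hat\mL_{bb'}(w_a)-e_{b'b}[-l-1]^{(a)}+\text{an element of }\fp.
\end{equation}
Let $\fa$ be the left $F$-span of all elements (\ref{gen}) and of the $T_i$.

We claim that $\fa$ is closed under commutators. Use (\ref{fold}) with $z_3=0$ and with
$z_3=w_a+t$, together with (\ref{Keq}) and $\sum_iC^i=0$. Up to the cocycle term, this
gives
\begin{equation}\label{LL}
[\bL_1(z),\bL_2(w)]=[\bL_1(z),\vr^-_{12}]+[\bL_2(w),\vr^+_{12}]-\sum_iC^i_{12}T_i.
\end{equation}
The right-hand side consists of matrix commutators, with functions written on the
left, and it is regular at $z=w$.

The cocycle term is the sum of the residues of
$\kappa_3\big(\p_\zeta\vr^+_{13}(z,\zeta),\vr^+_{23}(w,\zeta)\big)$ at $\zeta=z$ and
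$\zeta=w$. Put $G=\p_w\vr^+_{12}(z,w)$. The definition of $\vr^\pm$ shows that also
$G=\p_z\vr^+_{21}(w,z)$. The two residues are therefore
\[
2nN\,G-1\otimes\tr_1G\qquad\text{and}\qquad-2nN\,G+\tr_2G\otimes1.
\]
They cancel, since $\tr_1\br_{12}(u)=\tr_2\br_{12}(u)=E_1(u)1$ by (\ref{ptr}). Thus
(\ref{LL}) holds exactly.

Moreover, $[T_i,T_j]=0$. From $[d^i_1+d^i_3,\vr^+_{13}]=0$ and $[d^i,\mK]=0$ we get
$[T_i,\bL(z)]=\bL(z)d^i-d^i\bL(z)$. This proves the claim.

\medskip\noindent\textbf{3. Commutativity.}
Let $\mathfrak c$ be spanned over $F$ by the $\p_{q_i}$ and by the $\hat f_X$ with $X$ in a
complement of ${\rm span}\{d^i\}$ in $\fk$. By (\ref{gen}),
\[
\mathfrak b=F\cdot1\oplus\fp\oplus\mathfrak c\oplus\fa.
\]
Order the monomials as $\fp,\mathfrak c,\fa$. Since $\fp$ and $\fa$ are subalgebras and
$\fp$ commutes with $F$, the space $\fp\bU+\bU\fa$ is spanned by the monomials that
contain a factor from $\fp$ or from $\fa$. Hence
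\[
Q=\bU/(\fp\bU+\bU\fa)
\]
has a basis of monomials in $\mathfrak c$. So does $\mU/\mI$. The natural map $\mU\to Q$
kills $\mI$, and therefore $Q\cong\mU/\mI$.

Any $v\in\bU$ with $v\fp\subset\fp\bU$ acts on $Q$ by left multiplication. This holds for
$v\in\mU$. By (\ref{SS}), it also holds for the copies $\Sigma^{(1)}_k$ and
$\Sigma^{(2)}_l$, which commute with $\mU$ and with each other.

To compute the class of $\Sigma^{(a)}_k$ in $Q$, replace the rightmost factor of each
monomial using (\ref{gen}). Then move the resulting element of $\mU$ or $\fp$ to the
left. Each step shortens the monomial. We arrive at an element $\check I_k(w_a)\in\mU$,
which is meromorphic in $w_a$ and independent of the other point. Assign degree one to
$\p_{q_i}$, $\hat f_X$, and the entries of $\mK$ and its derivatives. Then
$\check I_k=\tr\hat\mL^k$ up to terms of degree less than $k$, which gives property 1.

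Denoting classes in $Q$ by brackets, we have
\[
[\Sigma^{(1)}_k\Sigma^{(2)}_l]=\Sigma^{(1)}_k[\check I_l(w_2)]
=\check I_l(w_2)[\Sigma^{(1)}_k]=[\check I_l(w_2)\check I_k(w_1)].
\]
Exchanging the two factors shows that $\check I_k(w_1)$ and $\check I_l(w_2)$ commute
modulo $\mI$. Similarly,
$[(\hat\chi_i-c)\check I_k(w_1)]=\Sigma^{(1)}_k[\hat\chi_i-c]=0$. These identities extend
to all $w_1,w_2$ by meromorphy, which gives property 2.

\medskip\noindent\textbf{4. The quadratic operator.}
Write $w=w_1$ and omit the second copy, which does not contribute. For $l=0$,
(\ref{gen}) reads $\mathcal E\equiv\hat\mL(w)+\vr^0$ modulo $\fa$, where
\[
\vr^0=\br(-t)+\frac{\mathbb P}t+\Theta_2\br(2w+t)\Theta_2=\sum_\nu u_\nu\otimes v_\nu(t),
\qquad u_\nu\in\fg,\quad v_\nu\in\fp.
\]
In $Q$ we have $\tr(\mathcal E\hat\mL)\equiv\tr\hat\mL^2$ and
$\tr(\mathcal E\vr^0)\equiv\sum_\nu[u_\nu[-1],v_\nu(t)]$. Hence
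\begin{equation}\label{I2}
\check I_2(w)=\tr\hat\mL(w)^2+\tr\big(\Xi\,\hat\mL(w)\big)-\sum_\nu\kappa\big(u_\nu,v_\nu'(0)\big),
\qquad \Xi=\sum_\nu[u_\nu,v_\nu(0)].
\end{equation}

The reflected term of $\vr^0$ consists of tensors $E_{\al\be}\otimes E_{\bar\be\bar\al}$.
The product of the two factors vanishes in either order. So this term contributes only
through the product of traces in $\kappa$. That product involves only diagonal blocks
and does not depend on $q$.

In the remaining term, the block with $\al\neq\be$ is expanded using (\ref{skew}):
\[
R^x(z)=\frac Pz+r(x)P+z\,m(x)P+O(z^2),\qquad x=x_{\al\be}=x_\al-x_\be.
\]
The multiplication map $A\otimes B\mapsto AB$ equals $\tr_2(\,\cdot\,P)$. By (\ref{ptr}),
it sends $r(x)P$ to $E_1(x)$ and $m(x)P$ to $\sm(x)/N$. The same holds for the opposite
product. The blocks with $\al=\be$ do not depend on $q$. They do not contribute to $\Xi$,
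since $\tr_a(r^{(0)}P)=\tr_ar^{(0)}=0$. Therefore
\begin{gather*}
\Xi=2\sum_\al a_\al e^\al=2\sum_ia_ih^i,\qquad a_\al=\sum_{\be\neq\al}E_1(x_{\al\be}),\\
-\sum_\nu\kappa\big(u_\nu,v'_\nu(0)\big)=2nN\sum_{\al\neq\be}\sm(x_{\al\be})+{\rm const}.
\end{gather*}
Here and below, constants may depend on $w$.

By (\ref{ptr}), $\tr(h^i\hat\mL)=2N\p_{q_i}$. Thus the derivatives in (\ref{I2}) combine
into
\begin{equation}\label{sq}
2N\sum_i(\p_{q_i}+a_i)^2-2N\sum_i\big(a_i^2+\p_{q_i}a_i\big).
\end{equation}
The full trace of (\ref{rrm}) and its limit as $z_3\to z_2$ give
\begin{equation}\label{E1}
\sum_{\rm cyclic}E_1(z_1-z_2)E_1(z_1-z_3)=\sum_{a<b}\sm(z_a-z_b),\qquad E_1'=\sm(0)-\wp.
\end{equation}
Each pair of indices belongs to $2n-2$ triples, and $E_1^2=2\sm+\wp$. Consequently,
\begin{align*}
2\sum_ia_i^2&=2n\sum_{\al\neq\be}\sm(x_{\al\be})+\sum_{\al\neq\be}\wp(x_{\al\be}),\\
2\sum_i\p_{q_i}a_i&=-\sum_{\al\neq\be}\wp(x_{\al\be})-2\sum_i\wp(2q_i)+{\rm const}.
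\end{align*}
The extra sum in the second line arises from differentiating $E_1(2q_i)$. After
substitution into (\ref{I2}) and (\ref{sq}), the sums over $\al\neq\be$ cancel. The scalar
term that remains is $2N\sum_i\wp(2q_i)+{\rm const}$.

Since $\p_{q_j}a_i=\p_{q_i}a_j$, the substitution $\p_{q_i}\mapsto\p_{q_i}-a_i$ is an
automorphism of $\mU$. It preserves $\mI$ and the leading terms. Define $\hat I_k$ as the
image of $\check I_k$. Then properties 1 and 2 still hold, and
\[
\hat I_2(w)=\tr\hat\mL(w)^2+2N\sum_i\wp(2q_i)+{\rm const}.
\]
The operator $\tr\hat\mL^2$ has no cross terms between the momenta and the rest of
$\hat\mL$, and it is symmetric in the spin operators. It is therefore the symmetrization
of $\tr\mL^2$. Now (\ref{trL2}) gives property 3. \qed

\end{document}
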